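\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Primitivity of prime regular $V$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E50, 16D60 (primary), 16D50, 16N60, 03E35 (secondary)}
\keywords{von Neumann regular rings, $V$-rings, primitive rings, prime rings, locally matricial algebras, diamond principle.}

\begin{abstract}
Assuming Jensen's principle $\diamondsuit$, we construct a prime unit-regular right $V$-ring that is neither right nor left primitive. Hence Fisher's question from 1974, whether prime right $V$-rings are right primitive, cannot be answered affirmatively in ZFC. With no additional axioms, we also construct a unit-regular algebra that is right primitive but not left primitive.
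\end{abstract}
\maketitle

\section{Introduction}
A ring $R$ is a \emph{right $V$-ring} if all of its simple right modules are injective. By a theorem of Kaplansky, the commutative $V$-rings are exactly the commutative von Neumann regular rings, although in general neither property implies the other. In 1970 Kaplansky \cite[p.~2]{K} asked whether a prime regular ring must be primitive. Fisher \cite{F} then raised the companion question: is every prime right $V$-ring right primitive?

Kaplansky's question has a positive answer for countable rings, by Fisher and Snider \cite{FS}, and for countable dimensional algebras, by Ara and Bell \cite{AB}. In both cases the ring is primitive on both sides. The answer is negative in general. The first counterexample is due to Domanov \cite{D}, and others are given in \cite{ABR} and \cite{Bac}.

Fisher's question has remained open. The closest result known to us is due to Davvaz, Nazemian and Srivastava \cite[Section 3]{DNS}, who gave a positive answer when every direct sum of copies of a simple right module is injective. The difficulty in finding a counterexample is that injectivity forces a simple module to be large, whereas enlarging the ring to accommodate one simple module usually creates many new ones.

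We overcome this difficulty with Jensen's principle $\diamondsuit$, which holds in G\"odel's constructible universe \cite{Jen}. The resulting ring is a counterexample for both questions at once.

\begin{theorem}\label{thm:main}
Assume $\diamondsuit$, and let $k$ be a countable algebraically closed field. Then there is a locally matricial, and hence unit-regular, $k$-algebra of cardinality $\aleph_1$ that is a prime right $V$-ring and is neither right nor left primitive.
\end{theorem}

Some set-theoretic hypothesis is needed here, because a prime regular right $V$-ring of cardinality less than $2^{\aleph_0}$ is simple artinian (Proposition \ref{prop:small}).

\begin{cor}\label{cor:ind}
Suppose that {\rm ZFC} is consistent. Then {\rm ZFC} does not prove that prime right $V$-rings are right primitive. The assertion that every prime regular right $V$-ring of cardinality at most $\aleph_1$ is right primitive is independent of {\rm ZFC}.
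\end{cor}

We have not been able to decide whether ZFC alone yields a counterexample to Fisher's question of some cardinality.

Our second theorem uses no extra axioms. It concerns the left-right symmetry in the theorem of Ara and Bell. The classical rings that are primitive on one side only, due to Bergman \cite{Ber} and Jategaonkar \cite{Jat}, are domains, and to our knowledge no regular example has been given. We show that symmetry fails in the smallest dimension that \cite{AB} allows.

\begin{theorem}\label{thm:oneside}
For every field $k$ there is a locally matricial, and hence unit-regular, $k$-algebra of dimension $\aleph_1$ that is right primitive but not left primitive.
\end{theorem}

Behind Theorem \ref{thm:main} is a well-known example (see \cite[Example 2.5]{DNS}). The scalars and the finite rank operators on a vector space $W$ span a right $V$-ring, because the injective module $W^*$ is simple. We show how to make $W^*$ simple without creating an ideal of finite rank operators, and we arrange that every simple right module is such a dual. The use of $\diamondsuit$ to predict a simple module, which is then kept simple along a tower of length $\omega_1$, comes from the work of Akemann and Weaver \cite{AW} on Naimark's problem for $C^*$-algebras; see also Farah and Hirshberg \cite{FH}. (For Naimark's problem, Tanaka \cite{T} has recently dispensed with $\diamondsuit$.) Lemma \ref{lem:excision} is an algebraic counterpart of the excision of pure states in \cite{AAP}.

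Section 2 shows how finite rank operators can be imitated inside a locally matricial algebra. Section 3 contains the three steps that make up our construction, and Section 4 combines them to prove Theorem \ref{thm:main}. Theorem \ref{thm:oneside} is proved in Section 5, which depends only on Lemma \ref{lem:standard}.

\section{Dual modules and finite rank operators}
Let $k$ be a field. Algebras and subalgebras are unital, and unadorned tensor products are over $k$. A $k$-algebra is \emph{matricial} if it is a finite product of full matrix algebras over $k$. It is \emph{locally matricial} if each finite subset lies in a matricial subalgebra. Such algebras are unit-regular and algebraic over $k$.

Over a regular ring $A$, finitely generated one-sided ideals are generated by idempotents and all modules are flat \cite[Chapter 1]{G}. For idempotents we write $e'\le e$ if $e'=ee'e$. Every nonzero right ideal contained in $eA$ contains a nonzero idempotent $e'\le e$: choose a nonzero idempotent $g$ in it and put $e'=ge$. The same holds on the left.

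If $W$ is a left module over a $k$-algebra $A$, then $W^*={\rm Hom}_k(W,k)$ is a right module under $(\varphi a)(w)=\varphi(aw)$. When $A$ is regular, $W^*$ is injective, since ${\rm Hom}_A(-,W^*)\cong(-\otimes_AW)^*$ is exact. For a right ideal $\m$ we have $(A/\m)\otimes_AW\cong W/\m W$, and a functional $\varphi$ satisfies $\varphi\m=0$ if and only if it vanishes on $\m W$.

Let $W'$ be a submodule of $W^*$ that separates the points of $W$. Put $K=W\otimes W'$, and make $A\oplus K$ into an algebra by the rules
$$a(w\otimes\varphi)b=aw\otimes\varphi b,\qquad (w\otimes\varphi)(w'\otimes\varphi')=\varphi(w')\,w\otimes\varphi'.$$
Then $K$ is an ideal, and it is a simple ring (possibly without identity) if $W\ne0$. The algebra $A\oplus K$ acts on $W$ by $(w\otimes\varphi)w'=\varphi(w')w$, and so it also acts on $W^*$.

We call a subalgebra of $A\oplus K$ \emph{standard} if it has the form
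$$B=F\oplus(X\otimes X'),$$
where $F$ is a matricial subalgebra of $A$, and $X\subseteq W$ and $X'\subseteq W'$ are finite dimensional $F$-submodules such that the restriction map $X'\to X^*$ is bijective. The ideal $X\otimes X'\cong\End_k(X)$ of $B$ has an identity element, so $B\cong F\times\End_k(X)$ is matricial.

\begin{lem}\label{lem:standard}
Suppose that $A$ is locally matricial. Given finite subsets of $A$, $W$ and $W'$, there is a standard subalgebra $F\oplus(X\otimes X')$ such that $F$, $X$ and $X'$ respectively contain them. In particular, $A\oplus K$ is locally matricial.
\end{lem}
\begin{proof}
Choose $F$ containing the first set and a finite dimensional $F$-submodule $X_0$ containing the second. Next choose a finite dimensional $F$-submodule $X'$ of $W'$ that contains the third set and separates the points of $X_0$. The evaluation map $W\to(X')^*$ is a surjective $F$-module homomorphism, and it is injective on $X_0$. As $F$ is semisimple, its kernel has an $F$-module complement $X$ containing $X_0$.
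\end{proof}

For the rest of this section, $A$ is locally matricial, $\m$ is a maximal right ideal of $A$, and $W$ is a simple left $A$-module with
$$\dim_k W/\m W=1.$$
We fix $\tau\in W^*$ with kernel $\m W$. Then $\tau A\cong A/\m$ is simple. It separates the points of $W$, because the common kernel of its elements is a proper submodule of $W$.

\begin{lem}\label{lem:excision}
Let $v\in W$ satisfy $\tau(v)=1$, and let $L=\{a\in A\colon av=0\}$.
\begin{enumerate}
\item For every $a\in A$ we have $a-\tau(av)\in\m+L$.
\item If $P\subseteq\m$ and $Q\subseteq L$ are finite dimensional subspaces, then there is an idempotent $f\in A$ with $\tau f=\tau$, $fv=v$ and $fP=Qf=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $(a-\tau(av))v$ lies in $\ker\tau=\m W=\m v$, which gives (1).

For (2), choose idempotents $g$ and $h$ with $PA=(1-g)A$ and $AQ=A(1-h)$. Then $gP=Qh=0$, $\tau g=\tau$ and $hv=v$. Put $\varphi=\tau h$ and $w=gv$, so that $\varphi(v)=\tau(w)=1$. Since $\tau A$ is simple, there is $c_0\in A$ with $\varphi c_0=\tau$.

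Let $\n$ be the annihilator of $\varphi$ in $A$. Then $A/\n\cong A/\m$, so $W/\n W$ is one dimensional and $\ker\varphi=\n W=\n w$. As $\varphi(v-c_0w)=0$, we can find $c_1\in\n$ with $c_1w=v-c_0w$. Thus $c=c_0+c_1$ satisfies $\varphi c=\tau$ and $cw=v$. It follows that $d=hcg$ satisfies $\tau d=\tau$ and $dv=v$.

The algebra $k[d]$ is finite dimensional, so there are an idempotent $f\in dk[d]$ and an integer $n\geq1$ with $fd^n=d^nf=d^n$. Then $\tau f=\tau$ and $fv=v$. Finally, $f\in hAg$ gives $fP=Qf=0$.
\end{proof}

The next lemma is the main tool of the paper. It moves a standard subalgebra into a conjugate of $A$, while preserving its action on $\tau$ and on finitely many vectors.

\begin{lem}\label{lem:move}
Let $W'$ be a submodule of $W^*$ containing $\tau$, let $K=W\otimes W'$, and let $B=F\oplus(X\otimes X')$ be a standard subalgebra of $A\oplus K$ with $\tau\in X'$. Let $N$ be a left $A$-module with $\m N=N$, on which we let $K$ act as zero, and let $Y\subseteq N$ be finite. Then there are an algebra homomorphism $\theta\colon B\to A$ and an element $\nu\in K$, with $\nu^2=0$ and $\tau\nu=0$, such that the homomorphism
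$$\rho\colon B\to A\oplus K,\qquad \rho(b)=(1-\nu)\theta(b)(1+\nu),$$
has the following properties:
\begin{enumerate}
\item $\rho(a)=\theta(a)=a$ for $a\in F$;
\item $\rho(b)w=bw$ for $b\in B$ and $w\in X\cup Y$;
\item $\tau\rho(b)=\tau b$ for $b\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\tau\in X'$, there is $v\in X$ with $\tau(v)=1$. Let $L$ be its annihilator in $A$. The restriction map $\tau A\to X^*$ is a surjective $F$-module homomorphism, and it is injective on $\tau F\subseteq X'$. Hence some $F$-submodule $X''$ with $\tau F\subseteq X''\subseteq\tau A$ restricts bijectively onto $X^*$. For $\varphi\in X'$, let $\tilde\varphi$ be the element of $X''$ that agrees with $\varphi$ on $X$. The map $\varphi\mapsto\tilde\varphi$ is $F$-linear, and $\tilde\tau=\tau$.

Choose $k$-linear maps $w\mapsto p_w$ from $X$ to $A$, and $\varphi\mapsto q_\varphi$ from $X'$ to $A$, such that $p_wv=w$ and $\tau q_\varphi=\tilde\varphi$. For $a\in F$, $w\in X$, $\varphi\in X'$ and $y\in Y$ we have
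$$ap_w-p_{aw}\in L,\qquad q_\varphi a-q_{\varphi a}\in\m,\qquad q_\varphi p_w-\varphi(w)\in\m+L,\qquad q_\varphi y\in\m N,$$
the third relation coming from Lemma \ref{lem:excision}(1). These elements span finite dimensional spaces, so the relations remain true with $\m$ and $L$ replaced by suitable finite dimensional subspaces $P$ and $Q$. Lemma \ref{lem:excision}(2) now gives an idempotent $f$ such that $\tau f=\tau$, $fv=v$ and
\begin{equation}\label{eq:f}
ap_wf=p_{aw}f,\qquad fq_\varphi a=fq_{\varphi a},\qquad fq_\varphi p_wf=\varphi(w)f,\qquad fq_\varphi y=0.
\end{equation}

Define a linear map $\theta\colon B\to A$ by $\theta(a)=a$ for $a\in F$ and $\theta(w\otimes\varphi)=p_wfq_\varphi$. The first three identities in (\ref{eq:f}) show that $\theta$ is an algebra homomorphism. For $w'\in X$ and $\psi\in X'$ we have
\begin{align*}
\theta(w\otimes\varphi)w'&=p_wfq_\varphi p_{w'}fv=\varphi(w')w,\\
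\tilde\psi\,\theta(w\otimes\varphi)&=\tau fq_\psi p_wfq_\varphi=\psi(w)\tilde\varphi.
\end{align*}
Together with the last identity in (\ref{eq:f}), this shows that for all $b\in B$,
\begin{equation}\label{eq:theta}
\theta(b)w=bw\quad(w\in X\cup Y),\qquad \tilde\psi\,\theta(b)=\widetilde{\psi b}\quad(\psi\in X').
\end{equation}

Let $(w_j)$ and $(\varphi_j)$ be dual bases of $X$ and $X'$, and put
$$\nu=\sum_j w_j\otimes(\varphi_j-\tilde\varphi_j).$$
The identity element $\sum_j w_j\otimes\varphi_j$ of $X\otimes X'$ commutes with $F$. Since $\nu$ is its image under an $F$-bimodule homomorphism, $\nu$ also commutes with $F$. Moreover $\nu$ annihilates $X$ and $Y$, and in particular $\nu^2=0$. Properties (1) and (2) follow from these facts and (\ref{eq:theta}).

Finally, $\tilde\psi\nu=\psi-\tilde\psi$ for $\psi\in X'$. Hence $\tau\nu=0$, and
$$\tau\rho(b)=\tau\theta(b)(1+\nu)=\widetilde{\tau b}\,(1+\nu)=\tau b,$$
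which is (3).
\end{proof}

\section{Extensions of countable locally matricial algebras}
In this section and the next, $k$ is countable and algebraically closed. We call a $k$-algebra \emph{admissible} if it is countable, prime and locally matricial, and has zero socle. The last condition says that every nonzero idempotent is a sum of two nonzero orthogonal idempotents. An example is $U=\varinjlim M_{2^n}(k)$, with unital connecting maps. The union of a countable chain of admissible algebras is admissible.

A \emph{system} over an admissible algebra $A$ is a countable, possibly empty, family of pairs $(\m_i,W_i)$, where $\m_i$ is a maximal right ideal and $W_i$ is a simple left module, such that
$$\dim_k W_j/\m_iW_j=\delta_{ij}\qquad\text{for all } i,j.$$
A \emph{good extension} of $A$, relative to this system, is an admissible algebra $A'\supseteq A$ together with an $A'$-module structure on each $W_i$, such that:
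\begin{enumerate}
\item[(G1)] the action of $A'$ on each $W_i$ extends that of $A$;
\item[(G2)] $\m_iA'$ is a maximal right ideal of $A'$ for each $i$;
\item[(G3)] $IA'$ is a two-sided ideal of $A'$ for each two-sided ideal $I$ of $A$.
\end{enumerate}
We stress that the vector spaces $W_i$ do not change. Since $\m_iA'W_j=\m_iW_j$, the pairs $(\m_iA',W_i)$ form a system over $A'$. A good extension of $A'$ relative to this system is again a good extension of $A$.

Our first step enlarges the system and leaves the algebra alone.

\begin{lem}\label{lem:pair}
Let $\{(\m_i,W_i)\}$ be a system over an admissible algebra $A$, and let $\m$ be a maximal right ideal with $\m W_i=W_i$ for all $i$. Then there is a simple left module $W$ such that adjoining $(\m,W)$ gives a system.
\end{lem}
\begin{proof}
Put $S=A/\m$, $S_i=A/\m_i$ and $s_0=1+\m\in S$. We have $S\not\cong S_i$, since $S\otimes_AW_i=0$. The division algebra $\End_A(S)$ is a homomorphic image of a subalgebra of $A$, so it is algebraic over $k$ and hence equal to $k$.

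We construct $b_0=1,b_1,b_2,\ldots$, with $b_{n+1}\in b_nA$ and $s_0b_n\ne0$, meeting the following countably many requirements:
\begin{enumerate}
\item[(a)] for each $i$ and $s\in S_i$, there is $n$ with $sb_n=0$;
\item[(b)] for each $s\in S$, there is $n$ with $sb_n\in ks_0b_n$;
\item[(c)] for each $a\in A$, there is $n$ with $ab_n=0$ or $b_n\in Aab_n$.
\end{enumerate}
It suffices to show that, given $b=b_n$, any one requirement can be met by $b_{n+1}$. Suppose that $b$ does not already meet a given requirement of type (a) or (b). Then $sb\neq 0$, and no homomorphism $sbA\to S$ sends $sb$ to $s_0b$. So there is $r\in A$ with $sbr=0$ and $s_0br\ne0$, and we take $b_{n+1}=br$. For (c), choose a matricial subalgebra $F$ containing $a$ and $b$, and a primitive idempotent $e$ of $F$ with $s_0be\ne0$. Then $b_{n+1}=be$ lies in the minimal left ideal $Fe$ of $F$, and so it meets the requirement.

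Let $L=\{a\in A\colon ab_n=0\text{ for some }n\}$. This is a proper left ideal, and it is maximal by (c). Put $W=A/L$. For every right module $M$, regularity gives
$$ML=\{x\in M\colon xb_n=0\text{ for some }n\}.$$
Since $M\otimes_AW\cong M/ML$, condition (a) gives $S_i\otimes_AW=0$, and (b) gives $\dim_kS\otimes_AW=1$.
\end{proof}

The second step adds an ideal that annihilates all the modules in the system. It will be responsible for the failure of primitivity.

\begin{prop}\label{prop:ideal}
Let $\{(\m_i,W_i)\}$ be a system over an admissible algebra $A$, and let $D$ be a maximal left ideal of $A$. Then $A$ has a good extension $A^+$ with a nonzero ideal $J$ such that $JD=J$ and $JW_i=0$ for all $i$.
\end{prop}
\begin{proof}
We first choose nonzero idempotents $e_0\ge e_1\ge\cdots$ such that, for each $a\in A$:
\begin{enumerate}
\item[(a)] for each $i$, there is $n$ with $ae_n\in\m_i$;
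\item[(b)] there is $n$ with $e_na\in D$;
\item[(c)] if $a\neq0$, there is $n$ with $e_n\in AaA$;
\item[(d)] some $e_n$ is a primitive idempotent of a matricial subalgebra containing $a$.
\end{enumerate}
Again it suffices to meet one requirement below a given nonzero idempotent $e$. For (a), the map $eA\to A/\m_i$ given by $x\mapsto ax+\m_i$ is not injective, because $A$ has zero socle. So its kernel contains a nonzero idempotent $e'\le e$. The argument for (b) is symmetric. For (c) we use that $eA\cap AaA\ne0$, by primeness. For (d) we work in a matricial subalgebra containing $a$ and $e$.

Let $V=A/\bigcup_nA(1-e_n)$, and let $v$ be the image of $1$. Then $e_nv=v$ for all $n$, and $av=0$ if and only if $ae_n=0$ for some $n$. If $av\ne0$, then (d) gives $e_n\in Aae_n$ for some $n$, and so $v\in Aav$. Thus $V$ is simple. By (d) we can also define a nonzero functional $\eta$ on $V$ by requiring that $e_nae_n=\eta(av)e_n$ for all large $n$. It satisfies $\eta e_n=\eta$, and $V'=\eta A$ separates the points of $V$. Conditions (a), (b) and (c) give
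\begin{equation}\label{eq:V}
\m_iV=V,\qquad V'D=V',\qquad IV=V\ \text{ for every nonzero ideal $I$ of $A$}.
\end{equation}
In particular $V$ is faithful. No nonzero element of $A$ has finite rank on $V$, since otherwise a nonzero idempotent of least rank would be primitive.

Put $J=V\otimes V'\otimes U$ and $A^+=A\oplus J$, where $A$ acts on the first two factors. This algebra is countable. It is locally matricial by Lemma \ref{lem:standard}, applied to the direct sums of $2^n$ copies of $V$ and of $V'$.

The ring $J$ is simple. If $a\in A$, $x\in J$ and $(a+x)J=0$, then $a$ has finite rank on $V$, so $a=0$ and then $x=0$. Hence every nonzero ideal of $A^+$ contains $J$, and $A^+$ is prime. A nonzero idempotent of $V\otimes V'\otimes M_{2^n}(k)$ is no longer primitive in $V\otimes V'\otimes M_{2^{n+1}}(k)$. So $J$ is not contained in the socle of $A^+$, and this socle must be zero.

Let $J$ act as zero on each $W_i$. By (\ref{eq:V}) we have $\m_iA^+=\m_i\oplus J$, $JD=J$, and $IA^+=I\oplus J$ for every nonzero ideal $I$. All the assertions follow.
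\end{proof}

The third step enlarges one of the simple modules $A/\m_i$ inside the injective module $W_i^*$.

\begin{prop}\label{prop:functional}
Let $\{(\m_i,W_i)\}$ be a system over an admissible algebra $A$, and let $(\m,W)$ be one of its members. Let $\tau\in W^*$ have kernel $\m W$, and let $\sigma\in W^*$ be arbitrary. Then $A$ has a good extension $A'$ with $\sigma\in\tau A'$.
\end{prop}
\begin{proof}
Put $W'=\tau A+\sigma A$ and $K=W\otimes W'$. Let $N$ be the direct sum of the modules belonging to the other members of the system. Then $\m N=N$, and $N$ is the union of finite sets $Y_0\subseteq Y_1\subseteq\cdots$. Let $I_0,I_1,\ldots$ list the right ideals $\m_i$ together with the ideals $I=AaA$ for which $IW=W$. For each $j$ we have $\ker\tau\subseteq I_jW$, and therefore
\begin{equation}\label{eq:nu}
\nu\in I_jK\quad\text{whenever }\nu\in K\text{ and }\tau\nu=0.
\end{equation}

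We construct standard subalgebras $B_n=F_n\oplus(X_n\otimes X_n')$ of $A\oplus K$, with $\tau\in X_n'$. Pick $v\in W$ with $\tau(v)=1$, and choose $B_0$ containing $v\otimes\sigma$. Given $B_n$, let $\theta_n$, $\nu_n$ and $\rho_n$ be obtained by applying Lemma \ref{lem:move} to $B_n$ and $Y_n$. By Lemma \ref{lem:standard} and (\ref{eq:nu}), we can choose $B_{n+1}$ so that
$$\theta_n(B_n)\subseteq F_{n+1},\qquad X_n\subseteq X_{n+1},\qquad \nu_n\in(I_j\cap F_{n+1})B_{n+1}\ \text{ for }0\le j\le n.$$
As $A$ and $W$ are countable, we can also arrange that $\bigcup F_n=A$ and $\bigcup X_n=W$. Each $\rho_n$ maps $B_n$ into $B_{n+1}$. We define
$$A'=\varinjlim\,(B_n,\rho_n),$$
with canonical maps $\lambda_n\colon B_n\to A'$. This algebra is countable and locally matricial. Since $\rho_n$ is the identity on $F_n$, we may regard $A$ as a subalgebra of $A'$, with $\lambda_n(a)=a$ for $a\in F_n$.

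Put $x_n=\lambda_{n+1}(\nu_n)$. Then $x_n^2=0$, we have $x_n\in I_jA'$ for $j\le n$, and
\begin{equation}\label{eq:conj}
\lambda_n(b)=(1-x_n)\,\theta_n(b)\,(1+x_n)\qquad(b\in B_n).
\end{equation}
A finite subset of $A'$ lies in $\lambda_n(B_n)$ for all large $n$, so it can be conjugated into $A$ by a unit of $A'$. It follows that $A'$ is prime and has no primitive idempotents. Thus $A'$ is admissible.

\smallskip
\emph{Condition} (G1). Let $b\in B_n$, and for $l\ge n$ let $b_l$ be its image in $B_l$ under the connecting maps. If $w$ belongs to one of the $W_i$, then the vectors $b_lw$ are eventually constant, by Lemma \ref{lem:move}(2). We define $\lambda_n(b)w$ to be their eventual value. This makes each $W_i$ an $A'$-module and extends the action of $A$. By Lemma \ref{lem:move}(3) we have $\tau b_l=\tau b$ for all $l$, and so $\tau\lambda_n(b)=\tau b$. In particular
$$\tau\lambda_0(v\otimes\sigma)=\sigma.$$

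\smallskip
\emph{Condition} (G2). The module $S=A'/\m_iA'$ is nonzero, since $\m_iA'W_i=\m_iW_i\ne W_i$. Let $s$ be the image of $1$, and suppose that $r\in A'$ and $sr\ne0$. Write $r=\lambda_n(b)$, with $n$ so large that $x_n\in\m_iA'$. By (\ref{eq:conj}),
$$sr(1-x_n)=s\,\theta_n(b).$$
Thus $\theta_n(b)\in A\setminus\m_i$, and the maximality of $\m_i$ gives $s\in s\theta_n(b)A\subseteq srA'$. Hence $S$ is simple.

\smallskip
\emph{Condition} (G3). Let $a\in A$, $I=AaA$ and $r\in A'$. It is enough to show that $ra\in IA'$. For large $n$ we have $a\in F_n$ and $r=\lambda_n(b)$ for some $b\in B_n$. Then
$$ra=(1-x_n)\,c\,(1+x_n),\qquad\text{where }c=\theta_n(b)a\in I\cap F_{n+1}.$$
If $IW=0$, then $KI=0$, and so $x_nc=0$. Otherwise $IW=W$, and $x_n\in IA'$ for large $n$. In either case $ra\in IA'$.
\end{proof}

\section{Prime regular $V$-rings}
The principle $\diamondsuit$ asserts that there are sets $D_\alpha\subseteq\alpha$, for $\alpha<\omega_1$, such that for every $Z\subseteq\omega_1$ the set $\{\alpha\colon Z\cap\alpha=D_\alpha\}$ meets every closed unbounded subset of $\omega_1$. It implies that $2^{\aleph_0}=\aleph_1$. We refer to \cite{Ku} for these notions.

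\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix a sequence $(D_\alpha)$ as above, and a surjection $\alpha\mapsto(\beta(\alpha),\gamma(\alpha))$ from $\omega_1$ onto $\omega_1\times\omega_1$ with $\beta(\alpha)\le\alpha$. We construct an increasing chain of admissible algebras $R_\alpha$, for $\alpha<\omega_1$, whose underlying sets are countable ordinals. At some of the steps $\beta$, which we call \emph{active}, we also define a simple left module $W_\beta$. The pairs $(D_\beta R_\alpha,W_\beta)$, for active $\beta<\alpha$, will form a system over $R_\alpha$.

We start from $R_0=U$ and the empty system. Step $\alpha$ has three parts.
\begin{enumerate}
\item Declare $\alpha$ active if $D_\alpha$ is a maximal right ideal of $R_\alpha$ and $D_\alpha W_\beta=W_\beta$ for all active $\beta<\alpha$. In that case, add a pair $(D_\alpha,W_\alpha)$ to the system by Lemma \ref{lem:pair}. Choose $\tau_\alpha\in W_\alpha^*$ with kernel $D_\alpha W_\alpha$. Since $W_\alpha$ is countable and $2^{\aleph_0}=\aleph_1$, we can write $W_\alpha^*=\{\sigma_{\alpha,\gamma}\colon\gamma<\omega_1\}$.
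\item Apply Proposition \ref{prop:ideal} to the current system, obtaining $R_\alpha^+$ and an ideal $J_\alpha$ of it. Take $D=D_\alpha$ if this is a maximal left ideal of $R_\alpha$, and take any maximal left ideal otherwise.
\item If $\beta(\alpha)$ is active, use Proposition \ref{prop:functional} to obtain a good extension $R_{\alpha+1}$ of $R_\alpha^+$ with $\sigma_{\beta(\alpha),\gamma(\alpha)}\in\tau_{\beta(\alpha)}R_{\alpha+1}$. Otherwise put $R_{\alpha+1}=R_\alpha^+$.
\end{enumerate}
We name the new elements by the next available ordinals, and we take unions at limit ordinals. Conditions (G1)--(G3) pass to unions of chains, so the construction can be continued. Put $R=\bigcup_{\alpha<\omega_1}R_\alpha$. This is a prime locally matricial algebra with underlying set $\omega_1$, and $R_\alpha$ has underlying set $\alpha$ for a closed unbounded set of $\alpha$.

Let $\beta$ be active. By (G1) and (G2), $W_\beta$ is a left $R$-module and $D_\beta R$ is a maximal right ideal of $R$. This right ideal annihilates $\tau_\beta$, and part (3) ensures that $\tau_\beta R=W_\beta^*$. Therefore $W_\beta^*$ is a simple right $R$-module. It is injective because $R$ is regular.

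We claim that every simple right $R$-module is isomorphic to some $W_\beta^*$. Let $\m$ be a maximal right ideal of $R$. If $\m W_\beta\ne W_\beta$ for some active $\beta$, then $\m$ annihilates a nonzero element of $W_\beta^*$, and $R/\m\cong W_\beta^*$. Suppose instead that $\m W_\beta=W_\beta$ for all active $\beta$. As the sets $R_\beta$ and $W_\beta$ are countable, the following conditions hold for a closed unbounded set of $\alpha$:
\begin{itemize}
\item for each $r\in R_\alpha\setminus\m$ there is $s\in R_\alpha$ with $1-rs\in\m$;
\item $(\m\cap R_\alpha)W_\beta=W_\beta$ for each active $\beta<\alpha$.
\end{itemize}
By $\diamondsuit$, one such $\alpha$ satisfies $\m\cap R_\alpha=D_\alpha$. This $\alpha$ is active. The maximal right ideal $D_\alpha R$ is contained in $\m$, and so it equals $\m$. But then $\m W_\alpha=D_\alpha W_\alpha\ne W_\alpha$, a contradiction. This proves the claim.

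Consequently $R$ is a right $V$-ring. For active $\beta$, part (2) gives $J_\beta W_\beta=0$, and hence $W_\beta^*J_\beta=0$. So no simple right $R$-module is faithful.

Finally, let $L$ be a maximal left ideal of $R$. As above, there is $\alpha$ such that $L\cap R_\alpha=D_\alpha$ is a maximal left ideal of $R_\alpha$. Then $J_\alpha=J_\alpha D_\alpha\subseteq L$. By (G3), $J_\alpha R$ is a nonzero two-sided ideal of $R$. If $R/L$ were faithful, we would have $1\in J_\alpha R+L$. As $R_\alpha^+$ is regular, this would give $1\in eR+L$ for an idempotent $e\in J_\alpha$. Multiplying on the left by $1-e$, we would get $1-e\in L$, which is impossible because $e\in L$. Thus $R$ is not left primitive.
\end{proof}

The following counting argument is of a familiar kind. The simple module in it is constructed as in \cite{FS}.

\begin{prop}\label{prop:small}
A prime regular right $V$-ring $R$ with $|R|<2^{\aleph_0}$ is simple artinian.
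\end{prop}
\begin{proof}
Otherwise $R$ contains nonzero orthogonal idempotents $e_1,e_2,\ldots$ \cite[Chapter 2]{G}. By primeness there are nonzero idempotents $g_1\ge g_2\ge\cdots$ with $g_n\in Re_nR$. Let $\m$ be a maximal right ideal containing all the $1-g_n$, and put $S=R/\m$. Then $Sg_n\ne0$, and so $Se_n\ne0$, for every $n$. Since $S$ is injective, it maps onto ${\rm Hom}_R(\bigoplus_ne_nR,S)\cong\prod_nSe_n$. Hence $|R|\ge|S|\ge2^{\aleph_0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ind}]
If ZFC is consistent, then so are ${\rm ZFC}+\diamondsuit$ and ${\rm ZFC}+(2^{\aleph_0}>\aleph_1)$; see \cite{Ku}. Apply Theorem \ref{thm:main} in the first theory and Proposition \ref{prop:small} in the second.
\end{proof}

\section{Regular algebras that are primitive on one side only}
We now work in ZFC, over an arbitrary field $k$. Like the algebras of Baccella \cite{Bac}, our example is a sum of layers of finite rank operators. Here the layers are attached to the levels of a tree of height $\omega_1$ with no uncountable branch, built from finite-to-one functions in the manner of Aronszajn (see \cite{Ku}). A faithful simple left module would select a branch, whereas a right module can be spread over the whole tree.

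For each $\alpha<\omega_1$, fix an injective function $t_\alpha\colon\alpha\to\omega$. If $s$ and $t$ are functions on ordinals with $\dom s\le\dom t$, let $s*t$ be the function on $\dom t$ that agrees with $s$ on $\dom s$ and with $t$ elsewhere. Let $T$ be the smallest set of $\omega$-valued functions that contains the $t_\alpha$ and is closed under $*$, under restriction to ordinals, and under changing a single value. Then $|T|=\aleph_1$, and every member of $T$ is finite-to-one. Put $T_\alpha=\{t\in T\colon\dom t=\alpha\}$.

Let $V_\alpha$ be the vector space with basis $T_\alpha$, and let $V=\bigoplus_\alpha V_\alpha$. Suppose that $s\in T_\alpha$ and that $E\subseteq\alpha$ is a finite, possibly empty, union of intervals. Let $\chi_{s,E}\in V_\alpha^*$ take the value $1$ on those $t\in T_\alpha$ that agree with $s$ on $E$, and the value $0$ on the others. These functionals span a space $V_\alpha'$, which separates the points of $V_\alpha$. For $s\in T_\alpha$ and $\varphi\in V_\alpha'$, define $[s,\varphi]\in\End_k(V)$ on the basis $T$ by
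$$[s,\varphi]\,t=\begin{cases}\varphi(t|_\alpha)\,(s*t)&\text{if }\dom t\ge\alpha,\\ 0&\text{otherwise.}\end{cases}$$
We extend this notation linearly to $s\in V_\alpha$. Let $K_\alpha$ be the span of these operators, so that $K_0=k\cdot1$, and put
$$R=\sum_{\alpha<\omega_1}K_\alpha.$$

\begin{lem}\label{lem:tree}
The space $R$ is a locally matricial algebra of dimension $\aleph_1$. Each $J_\alpha=\sum_{\beta\ge\alpha}K_\beta$ is a nonzero ideal, and every nonzero ideal of $R$ contains some $K_\beta$.
\end{lem}
\begin{proof}
Let $\alpha\le\beta$ and $a=[s,\varphi]\in K_\alpha$, with $s\in T_\alpha$. Then $aV_\beta\subseteq V_\beta$. For $\psi\in V_\beta'$ and $t\in T_\beta$ we have $(\psi a)(t)=\varphi(t|_\alpha)\psi(s*t)$. If $\varphi=\chi_{p,E}$ and $\psi=\chi_{q,E'}$, this shows that $\psi a$ is either $0$ or $\chi_{p*q,\,E\cup(E'\setminus\alpha)}$. So $V_\beta'a\subseteq V_\beta'$. The definitions now give
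$$a\,[r,\psi]=[ar,\psi],\qquad [r,\psi]\,a=[r,\psi a]\qquad(r\in V_\beta,\ \psi\in V_\beta').$$
Thus $R$ is an algebra, each $J_\alpha$ is an ideal, and $K_\beta\cong V_\beta\otimes V_\beta'$ is a simple ring. For $\beta\ge1$ put $A_\beta=\sum_{\alpha<\beta}K_\alpha$. Then $A_{\beta+1}$ is a homomorphic image of $A_\beta\oplus(V_\beta\otimes V_\beta')$. By Lemma \ref{lem:standard} and transfinite induction, $R$ is locally matricial.

Consider a sum $x=x_1+\cdots+x_d$, where $d\geq 1$, $0\ne x_j\in K_{\alpha_j}$, and $\alpha=\alpha_1<\cdots<\alpha_d<\beta$. We claim that $xV_\beta\ne0$. Choose $t\in T_\alpha$ with $x_1t\ne0$. For each $n<\omega$, choose $r_n\in T_\beta$ extending $t$, with $r_n(\alpha)=n$. Then $x_1r_n$ is a nonzero combination of functions whose value at $\alpha$ is $n$. On the other hand, the functions occurring in the images of $x_2,\ldots,x_d$ take only finitely many values at $\alpha$. Hence $xr_n\ne0$ for large $n$, as claimed.

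It follows that the sum defining $R$ is direct, so $\dim_kR=\aleph_1$. It also follows that $0\ne xK_\beta\subseteq K_\beta$. As $K_\beta$ is simple, the ideal generated by $x$ contains $K_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneside}]
Put $u_\alpha=[t_\alpha,\chi_{t_\alpha,\emptyset}]$. The functional here takes the value $1$ on all of $T_\alpha$, so $u_\beta u_\alpha=u_\beta$ for $\alpha\le\beta$. Any finitely many of the elements $1-u_\alpha$ are therefore annihilated on the left by some $u_\beta\neq0$. Hence there is a maximal right ideal $\m$ containing all the $1-u_\alpha$. It contains no $u_\beta$, and so by Lemma \ref{lem:tree} it contains no nonzero ideal. Thus $R/\m$ is faithful and $R$ is right primitive.

Suppose that $M$ is a faithful simple left $R$-module, and fix a nonzero $w\in M$. For $s\in T_\alpha$, the operator $e_s=[s,\chi_{s,\alpha}]$ is the coordinate projection onto the span of the extensions of $s$. For fixed $\alpha$ these idempotents are orthogonal, and $J_\alpha\subseteq\sum_{s\in T_\alpha}e_sR$. Since $J_\alpha M=M$, the set
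$$Z_\alpha=\{s\in T_\alpha\colon e_sw\ne0\}$$
is finite and nonempty. If $\alpha\le\beta$ and $r\in T_\beta$, then $e_r=e_re_{r|_\alpha}$, and so restriction maps $Z_\beta$ into $Z_\alpha$.

An inverse system of nonempty finite sets has nonempty inverse limit. We therefore obtain a function $h\colon\omega_1\to\omega$ with $h|_\alpha\in T$ for every $\alpha<\omega_1$. Some fibre of $h$ is infinite, and its first $\omega$ elements lie below a countable ordinal $\alpha$. Then $h|_\alpha$ is not finite-to-one, a contradiction. Hence $R$ is not left primitive.
\end{proof}

\end{document}
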